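\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\db}{\overline{\partial}}
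\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Prescribing analytic capacities]{Prescribing analytic capacity and continuous analytic capacity along holomorphic motions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a bounded nonnegative function on the unit disk is the analytic capacity of a compact set moving under a holomorphic motion if and only if it is upper semicontinuous. For continuous analytic capacity, every bounded nonnegative Borel function occurs, and the set of parameters where the capacity is positive can be any Suslin set. In particular, continuous analytic capacity may be discontinuous everywhere, and may even fail to be Borel measurable. This strengthens theorems of Ransford, Younsi and Ai and of Younsi, which give a discontinuity at one point.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}
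\label{sec1}

For a compact set $E\subset\mC$, consider the analytic functions $f$ on $\hC\setminus E$ with $|f|\le 1$, and write
$$f'(\infty):=\lim_{z\to\infty}z(f(z)-f(\infty)).$$
The supremum of $|f'(\infty)|$ over these functions is the \textit{analytic capacity} $\gamma(E)$. If we only allow those $f$ that are continuous and bounded by $1$ on the whole sphere $\hC$, we obtain the \textit{continuous analytic capacity} $\alpha(E)\le\gamma(E)$. The first quantity goes back to Ahlfors \cite{AHL}, and vanishes exactly on the sets that are removable for bounded analytic functions. The second plays the same role for continuous functions, and is central to Vitushkin's theory of rational approximation \cite{VIT}. General references are \cite{GAR} and \cite{TOL}.

Let $\mD$ be the open unit disk. A map $h:\mD\times A\to\hC$ is a \textit{holomorphic motion} of the set $A\subset\hC$ if
\begin{enumerate}[\rm(i)]
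\item $h(\cdot,z)$ is holomorphic for every $z\in A$,
\item $h_\lambda:=h(\lambda,\cdot)$ is injective for every $\lambda\in\mD$,
\item $h_0$ is the identity.
\end{enumerate}
We put $E_\lambda:=h_\lambda(E)$ for $E\subset A$. Motions of $\hC$ are always assumed to fix $\infty$, and motions of subsets of $\mC$ to take their values in $\mC$.

Many measures of size depend on $\lambda$ in a rigid way. The distortion of area and dimension was determined by Astala \cite{AST}, and Fuhrer, Ransford and Younsi \cite{FRY} characterized the functions that arise as the packing dimension of $E_\lambda$. See \cite{RY} for recent work on Hausdorff dimension. Logarithmic capacity \cite{RYA} and condenser capacity \cite{POU} vary continuously.

The picture for $\gamma$ and $\alpha$ has been much less complete. Pouliasis, Ransford and Younsi \cite{PRY} proved that $\log\gamma(E_\lambda)$ is harmonic when $\gamma(E)>0$ and the maps $h_\lambda$ are conformal off $E$, but that in general it is neither subharmonic nor superharmonic. Ransford, Younsi and Ai \cite{RYA} then found a motion for which $\gamma(E_\lambda)$ is discontinuous at $0$. In answer to a question of Gauthier, Younsi extended this to continuous analytic capacity.

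\begin{theorem}[Younsi \cite{YOU}]
\label{thmYounsi}
For suitable compact sets $E,F\subset\mC$ and a suitable holomorphic motion of $\hC$, neither $\gamma(E_\lambda)$ nor $\alpha(F_\lambda)$ is continuous at $\lambda=0$.
\end{theorem}

It is also shown in \cite{YOU} that one can take $E=F$. The examples in \cite{RYA} and \cite{YOU} come from quadratic Julia sets, and the parameter $0$ is special because the Julia set of $z^2$ is a circle. As far as we know, these are the strongest irregularity results to date. They suggest the following problem.

\begin{question}
\label{mainquestion}
Which functions on $\mD$ have the form $\lambda\mapsto\gamma(E_\lambda)$? Which have the form $\lambda\mapsto\alpha(F_\lambda)$?
\end{question}

Our main result shows that both capacities can be prescribed exactly, at all parameters at once.

\begin{theorem}
\label{mainthm}
Let $u,v:\mD\to[0,\infty)$ be bounded functions, with $u$ upper semicontinuous and $v$ Borel measurable. Then there are compact sets $E,F\subset\mC$, with $E$ totally disconnected, and a holomorphic motion $h:\mD\times\hC\to\hC$ such that
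$$\gamma(E_\lambda)=\alpha(E_\lambda)=u(\lambda),\qquad \alpha(F_\lambda)=v(\lambda)\qquad(\lambda\in\mD).$$
\end{theorem}

For instance, if $u$ is the indicator function of $\{0\}$, then $E$ is non-removable although $E_\lambda$ is removable for every $\lambda\ne0$. If $v$ is the indicator function of the points with rational coordinates, then $\alpha(F_\lambda)$ is continuous nowhere. The hypothesis on $u$ cannot be weakened.

\begin{corollary}
\label{corgamma}
A bounded function $u:\mD\to[0,\infty)$ equals $\lambda\mapsto\gamma(E_\lambda)$ for some compact set $E\subset\mC$ and some holomorphic motion of $\hC$ if and only if $u$ is upper semicontinuous.
\end{corollary}

Since $\gamma(E_\lambda)$ is always locally bounded, this describes its local behavior completely. The hypothesis on $v$, on the other hand, is not necessary. Recall that a \textit{Suslin set} (or analytic set) is a continuous image of a Borel subset of a Polish space.

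\begin{theorem}
\label{thmSuslin}
For a function $v:\mD\to[0,\infty)$, consider the condition
\begin{equation}
\label{eqSuslin}
\{\lambda\in\mD: v(\lambda)>c\}\ \text{ is a Suslin set for every } c\ge0.
\end{equation}
Every function of the form $\lambda\mapsto\alpha(F_\lambda)$ satisfies \eqref{eqSuslin}. Conversely, if $v$ is bounded and satisfies \eqref{eqSuslin}, and if $0<\epsilon<1$, then there are a compact set $F\subset\mC$ and a holomorphic motion of $\hC$ such that
$$(1-\epsilon)v(\lambda)\le\alpha(F_\lambda)\le v(\lambda)\qquad(\lambda\in\mD).$$
\end{theorem}

We can now say exactly where the two capacities can be positive, and where they can be discontinuous.

\begin{corollary}
\label{corsets}
As the compact set $E$ and the holomorphic motion vary,
\begin{enumerate}[\rm(a)]
\item the sets $\{\lambda:\gamma(E_\lambda)>0\}$ are exactly the $F_\sigma$ subsets of $\mD$;
\item the discontinuity sets of $\lambda\mapsto\gamma(E_\lambda)$ are exactly the meager $F_\sigma$ subsets of $\mD$, and each of them occurs for a set with $\alpha(E_\lambda)\equiv\gamma(E_\lambda)$;
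\item the sets $\{\lambda:\alpha(E_\lambda)>0\}$ are exactly the Suslin subsets of $\mD$;
\item the discontinuity sets of $\lambda\mapsto\alpha(E_\lambda)$ are exactly the $F_\sigma$ subsets of $\mD$.
\end{enumerate}
\end{corollary}

By (b), both capacities of a single moving set can be discontinuous almost everywhere. By (c), the function $\alpha(E_\lambda)$ need not be Borel. The closest earlier result to (c) is due to Bishop \cite{BIS}, who showed that the sets removable for continuous analytic functions form a non-Borel family in the Hausdorff metric. Part (c) shows that this already happens along one holomorphic motion.

Two points are left open. We do not know whether one can take $\epsilon=0$ in Theorem \ref{thmSuslin} when $v$ is not Borel, and we do not determine which pairs $(\gamma(E_\lambda),\alpha(E_\lambda))$ occur for a single set.

Let us describe the proof of Theorem \ref{mainthm}. Place a disk of radius $K\delta^2|e^{\tau\lambda}|$ in each square of a grid of mesh $\delta$ in an open set $U$, where $K$ is large, $\tau$ is larger, and $\delta$ is very small. When $\operatorname{Re}\lambda\ge0$, every Cauchy transform of a bounded function on $U$ is uniformly close to one coming from the disks. When $\operatorname{Re}\lambda$ is slightly negative, the sum of the radii is tiny. So the disks act as a switch, which is on in a half-plane of parameters and off a little outside it. By nesting and interlacing such switches, we obtain one for any compact set of parameters.

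We then build a Cantor set. At each generation the disks are ordered, and a disk is kept on only at those $\lambda$ for which the preceding disks have not yet reached the desired capacity. This produces $E$. To produce $F$, we run the construction along a tree which encodes the graph of $v$. The infinitely many successors of a vertex accumulate only on circles, which are invisible to $\alpha$.

Several ingredients have earlier sources. Approximating a Cauchy transform square by square is the idea of Vitushkin's localization method \cite{VIT}, and the discretization of analytic capacity by small disks is due to Melnikov \cite{MEL}. Cantor sets generated by similarities that depend holomorphically on $\lambda$ are used in \cite{AST}, \cite{FRY} and \cite{RY}. The last of these papers also uses four directions in the parameter plane at different scales, as we do in Proposition \ref{propswitch}.

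Section \ref{sec2} fixes the notation and collects some lemmas on capacity. Theorem \ref{mainthm} is proved in Section \ref{sec3}, Theorem \ref{thmSuslin} in Section \ref{sec4}, and the two corollaries in Section \ref{sec5}.

\section{Notation and preliminaries}
\label{sec2}

\subsection{Notation}
We write $B(a,r)$ and $\overline B(a,r)$ for open and closed disks, $|X|$ for area, $\cH^1$ for length, and $\|\cdot\|$ for the essential supremum norm on $\mC$. The \textit{content} $\cH^1_\infty(X)$ is the infimum of $\sum_j\operatorname{diam}X_j$ over all countable covers of $X$. It is countably subadditive and has the same null sets as $\cH^1$. The distance to the empty set is $+\infty$.

A \textit{density} on a bounded Borel set $X$ is a bounded measurable function $\rho:\mC\to\mC$ that vanishes almost everywhere off $X$. Its Cauchy transform
$$\cC\rho(z):=\int\frac{\rho(\zeta)}{z-\zeta}\,dA(\zeta)$$
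is continuous on $\hC$, analytic off $\overline X$ and zero at $\infty$. It satisfies $\db\,\cC\rho=\pi\rho$ and
\begin{equation}
\label{eqCauchy}
(\cC\rho)'(\infty)=\int\rho\,dA,\qquad \|\cC\rho\|\le2\sqrt{\pi|X|}\,\|\rho\|.
\end{equation}
A smooth function $g$ on $\mC$ which is analytic near $\infty$ and vanishes there is the Cauchy transform of $\db g/\pi$.

Let $\mN:=\{1,2,\dots\}$. The letters $s,t$ denote finite sequences in $\mN$. We write $|s|$ for the length of $s$, $\emptyset$ for the empty sequence, and $sk$ for $s$ followed by $k\in\mN$. The first $n$ terms of $\sigma\in\mN^\mN$ form the sequence $\sigma|n$.

\subsection{Known results}
We use the following facts.
\begin{enumerate}[\rm(P1)]
\item Both capacities are monotone and translation invariant, scale like length, and equal $r$ on $\overline B(a,r)$. In their definitions one may require $f(\infty)=0$. See \cite{GAR}.
\item (Ahlfors \cite{AHL}; see also \cite[Chapter I]{GAR}.) If $X$ is a nonempty finite union of disjoint closed disks, then there is a function $f$, analytic in a neighborhood of $\hC\setminus\operatorname{int}X$ and bounded by $1$ on that set, with $f(\infty)=0$ and $f'(\infty)=\gamma(X)$.
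\item (Besicovitch \cite{BES}.) A continuous function on an open set which is complex differentiable outside a set of $\sigma$-finite length is analytic. Hence $\alpha(X)\le\alpha(Y)$ whenever $X,Y$ are compact and $X\setminus Y$ has $\sigma$-finite length.
\item (Ma\~n\'e--Sad--Sullivan \cite{MSS}, S\l odkowski \cite{SLO}.) Holomorphic motions are jointly continuous, and every holomorphic motion of a subset of $\mC$ extends to a holomorphic motion of $\hC$ fixing $\infty$.
\item (\cite[Theorem 13.7 and Section 14]{KEC}.) Every Borel subset of a Polish space is the image of a closed subset of $\mN^\mN$ under a continuous injection. Every Suslin set is the image of a closed subset of $\mN^\mN$ under a continuous map.
\end{enumerate}

We also record a simple estimate. Let $f,g$ be continuous on $\hC$, analytic off $\cD$ and zero at $\infty$, with $\|f\|\le1$ and $\|f-g\|\le\eta$. If $g$ is analytic off a compact set $X\subset\cD$, then
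\begin{equation}
\label{eqperturb}
\alpha(X)\ge|f'(\infty)|-2\eta.
\end{equation}
Indeed, $|f'(\infty)|-\eta\le|g'(\infty)|\le(1+\eta)\alpha(X)\le\alpha(X)+\eta$.

\subsection{Adding small sets}
The next two lemmas are weak forms of subadditivity. They also follow from the subadditivity of $\gamma$, obtained in the recent preprint \cite{SAR}, but we give direct proofs.

\begin{lemma}
\label{lemcontent}
Let $Y,X_1,X_2,\dots$ be compact subsets of a fixed disk. If $\cH^1_\infty(X_n\setminus V)\to0$ for every open set $V\supset Y$, then $\limsup_n\gamma(X_n)\le\gamma(Y)$.
\end{lemma}

\begin{proof}
Choose $f_n$ analytic off $X_n$ with $|f_n|\le1$ and $|f_n'(\infty)|\ge\gamma(X_n)-1/n$, and set $f_n:=0$ on $X_n$. After passing to a subsequence, we may assume that $\gamma(X_n)$ tends to the upper limit, and that $f_n$ converges to some $f$ in the weak-star topology of $L^\infty(\mC)$ and uniformly near $\infty$. Then $\|f\|\le1$ and $f_n'(\infty)\to f'(\infty)$, so it suffices to prove that $f$ is analytic off $Y$.

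Let $\phi\in C_c^\infty(\mC\setminus Y)$. By hypothesis, $X_n\cap\operatorname{supp}\phi$ is covered by finitely many disks $B(a_j,r_j)$, depending on $n$, with $\sum_j r_j\to0$ as $n\to\infty$. Take smooth functions $0\le\psi_j\le1$ which vanish on $B(a_j,r_j)$, equal $1$ off $B(a_j,2r_j)$, and satisfy $|\nabla\psi_j|\le2/r_j$. Put $\psi:=\prod_j\psi_j$. The support of $\phi\psi$ misses $X_n$, so $\int f_n\db(\phi\psi)\,dA=0$. Therefore
$$\Bigl|\int f_n\db\phi\,dA\Bigr|\le\int|\db(\phi(1-\psi))|\,dA\le4\pi\|\nabla\phi\|\sum_j r_j^2+8\pi\|\phi\|\sum_j r_j\to0.$$
Thus $\int f\,\db\phi\,dA=0$, and Weyl's lemma completes the proof.
\end{proof}

\begin{lemma}
\label{lemdisk}
There is a function $\omega:(0,1]\to(0,\infty)$, with $\omega(r)\to0$ as $r\to0$, such that
$$\gamma(Y\cup D)\le\gamma(Y)+\omega(r)$$
for every compact set $Y\subset\cD$ and every closed disk $D\subset\cD$ of radius at most $r$.
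\end{lemma}

\begin{proof}
For $r\ge1/4$, take $\omega(r):=1$. Let $r<1/4$, and translate so that $D$ is centered at $0$. Put $N:=\log(1/(2r))$, and let $\phi(z)$ equal $1$ for $|z|\le2r$, $N^{-1}\log(1/|z|)$ for $2r\le|z|\le1$, and $0$ for $|z|\ge1$. Given $f$ analytic off $Y\cup D$ with $|f|\le1$, extend it by $0$ and set
$$g:=(1-\phi)f+\pi^{-1}\cC(f\,\db\phi).$$
Then $\db g=0$ both off $Y\cup D$ and on $B(0,2r)$, so $g$ is analytic off $Y$.

Let $I(x):=\frac1{2\pi}\int_0^{2\pi}|x-e^{i\theta}|^{-1}d\theta$. This function is $1+O(x)$ near $0$, is $O(1/x)$ near $\infty$, and has a logarithmic singularity at $1$. Hence
$$J:=\int_0^\infty|I(x)-\mathbf 1_{[0,1)}(x)|\,\frac{dx}{x}<\infty.$$
Since $|\db\phi(\zeta)|=1/(2N|\zeta|)$ for $2r<|\zeta|<1$, polar coordinates give
$$\pi^{-1}|\cC(f\,\db\phi)(z)|\le\frac1N\int_{2r}^1I(|z|/y)\,\frac{dy}{y}\le\phi(z)+\frac JN.$$
So $|g|\le1+J/N$. Moreover $|g'(\infty)-f'(\infty)|\le\pi^{-1}\int|\db\phi|\,dA\le1/N$. As $\gamma(Y)\le1$, we get $|f'(\infty)|\le\gamma(Y)+(J+1)/N$, and we can take $\omega(r):=(J+1)/N$.
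\end{proof}

\subsection{Moving disks}
From now on it is convenient to let $\lambda$ range over the closed disk $\cD$.

\begin{definition}
A \textit{moving disk} is a pair $D=(a,r)$ of entire functions, where $r$ has no zeros. We write
$$\phi_{D,\lambda}(z):=a(\lambda)+r(\lambda)z,\qquad D_\lambda:=\phi_{D,\lambda}(\cD).$$
A \textit{configuration} is a finite, possibly empty, family $\cA$ of moving disks which are pairwise disjoint for every $\lambda\in\cD$. We put $\cA_\lambda:=\bigcup_{D\in\cA}D_\lambda$. We say that $\cA$ is a configuration \textit{in} a set $U$ if $\cA_\lambda\subset U$ for all $\lambda\in\cD$.
\end{definition}

Bounds on the radii of a configuration are meant to hold for all $\lambda\in\cD$. Note that a subfamily of a configuration is again a configuration.

\begin{lemma}
\label{lemconfig}
Let $\cA$ be a configuration in $\cD$, and let $\epsilon>0$.
\begin{enumerate}[\rm(a)]
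\item The function $\lambda\mapsto\gamma(\cA_\lambda)$ is continuous on $\cD$.
\item There is $L$ such that, for every $\lambda\in\cD$, some density $\rho$ on $\cA_\lambda$ satisfies $\|\rho\|\le L$, $\|\cC\rho\|\le1$ and $|\int\rho\,dA|\ge\gamma(\cA_\lambda)-\epsilon$.
\item There is $\theta>0$ such that $\gamma(X)\le\gamma(\cA_\mu)+\epsilon$ whenever $X\subset\cD$ is compact, $\lambda,\mu\in\cD$, $|\lambda-\mu|\le\theta$ and $\cH^1_\infty(X\setminus\cA_\lambda)\le\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are trivial if $\cA$ is empty, so suppose it is not. Upper semicontinuity in (a) follows from Lemma \ref{lemcontent}. Fix $\lambda_0\in\cD$, and let $f$ be given by (P2) for $\cA_{\lambda_0}$. Choose a smooth function $0\le\chi\le1$ which equals $1$ near $\hC\setminus\operatorname{int}\cA_{\lambda_0}$ and is supported where $f$ is analytic and $|f|\le1+\epsilon/2$. Then $\chi f/(1+\epsilon/2)$ is the Cauchy transform of a density $\rho$ with compact support in $\operatorname{int}\cA_{\lambda_0}$, and
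$$\|\cC\rho\|\le1,\qquad\Bigl|\int\rho\,dA\Bigr|\ge\gamma(\cA_{\lambda_0})-\epsilon/2.$$
For $\lambda$ near $\lambda_0$, this $\rho$ is also a density on $\cA_\lambda$. Since $\epsilon$ is arbitrary, we obtain lower semicontinuity, and (a) follows. By (a), the same $\rho$ works in (b) for all $\lambda$ near $\lambda_0$, and (b) follows by compactness.

If (c) fails, there are counterexamples $X_n,\lambda_n,\mu_n$ for $\theta=1/n$. Along a subsequence, $\lambda_n$ and $\mu_n$ tend to the same point $\mu$. Then Lemma \ref{lemcontent} and (a) give $\limsup\gamma(X_n)\le\gamma(\cA_\mu)=\lim\gamma(\cA_{\mu_n})$, a contradiction.
\end{proof}

Given a moving disk $D=(a,r)$ and a configuration $\cP$ in $\mD$, to \textit{insert} $\cP$ into $D$ means to replace $D$ by the moving disks $(a+ra',rr')$, where $(a',r')\in\cP$. These are the \textit{children} of $D$. At the parameter $\lambda$, their union is $\phi_{D,\lambda}(\cP_\lambda)\subset D_\lambda$. Inserting a configuration into each disk of a configuration yields a new configuration.

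\section{Proof of Theorem \ref{mainthm}}
\label{sec3}

\subsection{Substitutes}

\begin{definition}
Let $X,X'$ be bounded Borel sets, $\eta>0$ and $L\ge1$. We call $X'$ an \textit{$(\eta,L)$-substitute} for $X$ if, for every density $\rho$ on $X$, there is a density $\rho'$ on $X'$ with
$$\|\rho'\|\le L\|\rho\|,\qquad\|\cC\rho-\cC\rho'\|\le\eta\|\rho\|.$$
\end{definition}

This property survives enlarging $X'$, $\eta$ or $L$. We will use two further rules.
\begin{enumerate}[\rm(S1)]
\item If $X'$ is an $(\eta,L)$-substitute for $X$ and $X''$ is an $(\eta',L')$-substitute for $X'$, then $X''$ is an $(\eta+L\eta',LL')$-substitute for $X$.
\item Let $\cI$ be a configuration in $\cD$ with at most $N$ disks, and insert a configuration $\cP^D$ into each $D\in\cI$. If, for a given $\lambda$, each $\cP^D_\lambda$ is an $(\eta,L)$-substitute for $\mD$, then the union of all the children at $\lambda$ is an $(N\eta,L)$-substitute for $\cI_\lambda$.
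\end{enumerate}
Rule (S1) is the triangle inequality. For (S2), treat each disk separately, using the identity $(\cC\rho)\circ\phi=\overline r\,\cC(\rho\circ\phi)$ for $\phi(z)=a+rz$ and the fact that $|r|\le1$.

For a nonempty open set $U\subset\mD$, let $\cS_\delta(U)$ be the family of closed squares of the grid $\delta\mathbb Z^2$ that are contained in $U$. We always take $\delta$ so small that this family is nonempty.

\begin{lemma}
\label{lemgrid}
There are an absolute constant $C$ and a function $e_U$, with $e_U(\delta)\to0$ as $\delta\to0$, for which the following holds. For each $S\in\cS_\delta(U)$, let $W_S\subset\operatorname{int}S$ be a disk or a round annulus of outer radius at least $r$. Then $\bigcup_SW_S$ is an $(\eta,L)$-substitute for $U$, with
$$\eta=e_U(\delta)+C\delta^2/r,\qquad L=\delta^2/\min_S|W_S|.$$
\end{lemma}

\begin{proof}
Let $\rho$ be a density on $U$ with $\|\rho\|\le1$. Define
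$$\nu_S:=\frac{\mathbf 1_{W_S}}{|W_S|},\qquad\rho_S':=\Bigl(\int_S\rho\,dA\Bigr)\nu_S,\qquad\rho':=\sum_S\rho_S'.$$
Then $\|\rho'\|\le L$. If $W_S$ has center $a$ and outer radius $R$, then by radial symmetry $|\cC\nu_S(z)|$ is the $\nu_S$-mass of $B(a,|z-a|)$ divided by $|z-a|$. That mass is at most $\min\{1,|z-a|^2/R^2\}$, so $\|\cC\nu_S\|\le1/r$.

Fix $z\in\mC$, and consider the contribution of each square to $\cC(\rho-\rho')(z)$. At most $16$ squares satisfy $\dist(z,S)<\delta$. By \eqref{eqCauchy}, each of them contributes at most $2\sqrt\pi\,\delta+\delta^2/r$. For any other square, the function $\rho\mathbf 1_S-\rho'_S$ has integral zero and $L^1$ norm at most $2\delta^2$. Subtracting from the kernel its value at the center of $S$, we see that the contribution is at most $2\delta^3/\dist(z,S)^2$. There are $O(k)$ squares with $k\delta\le\dist(z,S)<(k+1)\delta$, and only $O(1/\delta)$ values of $k$ occur. So these contributions add up to $O(\delta\log(2/\delta))$. Finally, the part of $\rho$ outside the squares contributes at most $2(\pi|U\setminus\bigcup_SS|)^{1/2}$, which tends to $0$ with $\delta$ because $U$ is open.
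\end{proof}

\begin{lemma}
\label{leminterlace}
Let $U\subset\mD$ be a nonempty open set, and let $\eta>0$. Then $U$ contains pairwise disjoint sets $\Sigma,U_1,U_2,\dots$ such that
\begin{enumerate}[\rm(a)]
\item $\Sigma$ is a finite union of circles, and each $U_k$ is nonempty and open;
\item each $U_k$ is an $(\eta,M_k)$-substitute for $U$, for some $M_k\ge1$;
\item $\sup_{z\in U_k}\dist(z,\Sigma)\to0$ as $k\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta$ with $e_U(\delta)+4C\delta\le\eta$, and let $c_S$ be the center of $S\in\cS_\delta(U)$. Let $\Sigma$ be the union of the circles $|z-c_S|=\delta/4$, and let $U_k$ be the union of the annuli
$$\Bigl(1+\frac1{k+1}\Bigr)\frac\delta4<|z-c_S|<\Bigl(1+\frac1k\Bigr)\frac\delta4.$$
Now apply Lemma \ref{lemgrid} with $r=\delta/4$.
\end{proof}

\subsection{Switches}

\begin{definition}
Let $U\subset\mD$ be nonempty and open, let $T\subset\mC$ be closed, and let $\eta>0$. An \textit{$\eta$-switch} for $(U,T)$ is a configuration $\cP$ in $U$, with radii at most $\eta$, such that for some $L\ge1$ and all $\lambda\in\cD$:
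\begin{itemize}
\item if $\lambda\in T$, then $\cP_\lambda$ is an $(\eta,L)$-substitute for $U$;
\item if $\dist(\lambda,T)\ge\eta$, then $\cH^1_\infty(\cP_\lambda)\le\eta$.
\end{itemize}
\end{definition}

\begin{proposition}
\label{propswitch}
For every nonempty open set $U\subset\mD$, every compact set $T\subset\mC$ and every $\eta>0$, there is an $\eta$-switch for $(U,T)$.
\end{proposition}

\begin{proof}
We first construct a switch for a half-plane $H=\{\operatorname{Re}\ell\ge0\}$, where $\ell$ is a complex affine function with $|\ell'|=1$. Choose $K$ with $C/K\le\eta/2$, and then $\tau>0$ with $2K|U|e^{-\tau\eta}\le\eta$. Lastly, choose $\delta$ so small that
$$e_U(\delta)\le\eta/2,\qquad K\delta^2\max_{\cD}|e^{\tau\ell}|<\min\{\delta/2,\eta\}.$$
Let $\cP$ consist of the moving disks $(c_S,K\delta^2e^{\tau\ell})$, where $c_S$ runs over the centers of the squares $S\in\cS_\delta(U)$. For $\lambda\in H\cap\cD$ the radii are at least $K\delta^2$. By Lemma \ref{lemgrid}, $\cP_\lambda$ is then an $(\eta,L)$-substitute for $U$, with $L=1/(\pi K^2\delta^2)$. If $\dist(\lambda,H)\ge\eta$, then $\operatorname{Re}\ell(\lambda)\le-\eta$. There are at most $|U|/\delta^2$ disks, so the sum of their diameters is at most $2K|U|e^{-\tau\eta}\le\eta$.

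Next, let $Q$ be a closed square, written as the intersection of four half-planes $H_1,\dots,H_4$. Let $\cP^1$ be an $\eta/4$-switch for $(U,H_1)$. Suppose that $j\le3$, that $\cP^j$ has at most $N_j\ge1$ disks, and that $\cP^j_\lambda$ is a $(j\eta/4,L_j)$-substitute for $U$ whenever $\lambda\in\cD\cap H_1\cap\dots\cap H_j$. Form $\cP^{j+1}$ by inserting an $\eta/(4N_jL_j)$-switch for $(\mD,H_{j+1})$ into every disk of $\cP^j$. By (S1) and (S2), the same property holds with $j+1$ in place of $j$. In particular, $\cP^4_\lambda$ is an $(\eta,L_4)$-substitute for $U$ when $\lambda\in Q\cap\cD$. If $\dist(\lambda,Q)\ge\eta$, then $\dist(\lambda,H_j)\ge\eta/2$ for some $j$. For this $j$ we have $\cH^1_\infty(\cP^j_\lambda)\le\eta/4$, and $\cP^4_\lambda\subset\cP^j_\lambda$. So $\cP^4$ is an $\eta$-switch for $(U,Q)$.

Finally, let $T$ be compact. If $T$ is empty, take the empty configuration. Otherwise, cover $T$ by closed squares $Q_1,\dots,Q_N$ that meet $T$ and have diameter at most $\eta/2$. Let $U_k,M_k$ be given by Lemma \ref{leminterlace} with $\eta/2$ in place of $\eta$. For each $k\le N$, take an $\eta/(2NM_k)$-switch for $(U_k,Q_k)$, and let $\cP$ be the union of these $N$ configurations. If $\lambda\in T\cap\cD$, then $\lambda$ lies in some $Q_k$, and by (S1) the $k$-th configuration alone is an $(\eta,L)$-substitute for $U$, with $L$ independent of $\lambda$. If $\dist(\lambda,T)\ge\eta$, then $\dist(\lambda,Q_k)\ge\eta/2$ for every $k$, and hence $\cH^1_\infty(\cP_\lambda)\le\eta$.
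\end{proof}

\subsection{A tree of configurations}
Both of our theorems are consequences of the following proposition.

\begin{proposition}
\label{proptree}
Let $\cA^\emptyset$ be a configuration in $\cD$. For each finite sequence $s$, let $T_s\subset\cD$ be compact and let $w_s:\cD\to[0,\infty)$ be upper semicontinuous. Assume that $T_{sk}\subset T_s$ and $w_{sk}\le w_s$ for all $s$ and $k$, and that
$$\sup_{\cD}w_\emptyset<\min_{\lambda\in\cD}\gamma(\cA^\emptyset_\lambda).$$
Put
$$Z(\lambda):=\{\sigma\in\mN^\mN:\lambda\in T_{\sigma|n}\text{ for all }n\},\qquad w^\sigma:=\lim_{n\to\infty}w_{\sigma|n}.$$
Then there are a compact set $F$, totally disconnected compact sets $E^\sigma\subset F$ $(\sigma\in\mN^\mN)$, and a holomorphic motion of $F$ such that, for every $\lambda\in\mD$, we have $F_\lambda\subset\cA^\emptyset_\lambda$ and
\begin{enumerate}[\rm(a)]
\item $\gamma(E^\sigma_\lambda)=\alpha(E^\sigma_\lambda)=w^\sigma(\lambda)$ for every $\sigma\in Z(\lambda)$;
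\item the set $F_\lambda\setminus\bigcup_{\sigma\in Z(\lambda)}E^\sigma_\lambda$ has $\sigma$-finite length.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\epsilon_0:=\min_\lambda\gamma(\cA^\emptyset_\lambda)-\sup w_\emptyset$ and $\epsilon_n:=2^{-n}\epsilon_0$. For $t=(t_1,\dots,t_m)$, let $\beta_t:=2^{-m-t_1-\dots-t_m}$, so that $\sum_{|t|=m}\beta_t=2^{-m}$.

\medskip
\noindent\textit{Step 1: the induction.}
For each $s$, of length $n$ say, we construct a linearly ordered configuration $\cA^s$ in $\cD$ with radii at most $2^{-n}$, and a number $L_s\ge1$, with these two properties.
\begin{enumerate}[\rm({A}1)]
\item $\gamma(\cA^s_\lambda)\ge w_s(\lambda)+\epsilon_n$ for all $\lambda\in T_s$.
\item For every $\cI\subset\cA^s$ and every $\lambda\in\cD$, there is a density $\rho$ on $\cI_\lambda$ with $\|\rho\|\le L_s$, $\|\cC\rho\|\le1$ and $|\int\rho\,dA|\ge\gamma(\cI_\lambda)-\epsilon_n/8$.
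\end{enumerate}
Property (A2) holds for all large $L_s$, by Lemma \ref{lemconfig}(b). We start with the given $\cA^\emptyset$, ordered arbitrarily. It satisfies (A1) by the choice of $\epsilon_0$.

Suppose that $\cA^s$ and $L_s$ have been chosen, with $|s|=n$. Put $N:=1+\#\cA^s$ and $\kappa:=\epsilon_n/(16NL_s)$. Apply Lemma \ref{leminterlace} with $U=\mD$ and $\eta=\kappa$, and call the resulting objects $\Sigma^s$, $U^s_k$ and $M_k$. Choose $\theta>0$ so that Lemma \ref{lemconfig}(c) holds with $\epsilon=\epsilon_n$ for every subfamily of $\cA^s$. For $D\in\cA^s$, let $\cJ^D$ be the family of disks of $\cA^s$ that strictly precede $D$.

Now fix $k\in\mN$, and let $t:=sk$. Define
$$\eta_t:=\min\Bigl\{\frac\kappa{M_k},\frac\theta N,\frac{\beta_t}N\Bigr\},\qquad T^t_D:=\{\lambda\in T_t:\gamma(\cJ^D_\lambda)\le w_t(\lambda)+\epsilon_n\}.$$
The set $T^t_D$ is compact, because $\gamma(\cJ^D_\lambda)$ is continuous and $w_t$ is upper semicontinuous. Into each $D\in\cA^s$, insert an $\eta_t$-switch for $(U^s_k,T^t_D)$. Let $\cA^t$ be the resulting configuration, ordered so that the children of earlier disks come first. Its radii are at most $\eta_t\le2^{-n-1}$.

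For $\lambda\in T_t$, let
$$\cI^t(\lambda):=\{D\in\cA^s:\lambda\in T^t_D\}$$
be the family of disks whose switch is on. Since $\gamma$ is monotone, this is an initial segment of $\cA^s$. Moreover,
\begin{equation}
\label{eqon}
\gamma(\cI^t(\lambda)_\lambda)\ge w_t(\lambda)+\epsilon_n\qquad(\lambda\in T_t).
\end{equation}
Indeed, if $\cI^t(\lambda)=\cA^s$, this follows from (A1). Otherwise $\cI^t(\lambda)=\cJ^D$, where $D$ is the first disk with $\lambda\notin T^t_D$, and it follows from the definition of $T^t_D$.

By (S1), each switch that is on is a $(2\kappa,L')$-substitute for $\mD$, with $L'$ independent of $\lambda$ and $D$. Choose $L_t\ge L'L_s$ so large that (A2) holds for $t$. Since $2N\kappa L_s=\epsilon_n/8$, rule (S2) gives the following transfer property.
\begin{enumerate}[\rm({A}1)]
\setcounter{enumi}{2}
\item Let $\lambda\in T_t$ and $\cI\subset\cI^t(\lambda)$, and let $\cI'\subset\cA^t$ be the family of children of the disks in $\cI$. For every density $\rho$ on $\cI_\lambda$ with $\|\rho\|\le L_s$, there is a density $\rho'$ on $\cI'_\lambda$ with $\|\rho'\|\le L_t$ and $\|\cC\rho-\cC\rho'\|\le\epsilon_n/8$.
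\end{enumerate}
Apply (A2) for $s$, and then (A3), with $\cI=\cI^t(\lambda)$. By \eqref{eqperturb} and \eqref{eqon},
$$\gamma(\cA^t_\lambda)\ge\gamma(\cI^t(\lambda)_\lambda)-3\epsilon_n/8\ge w_t(\lambda)+\epsilon_{n+1}\qquad(\lambda\in T_t).$$
This is (A1) for $t$, and the induction is complete.

\medskip
\noindent\textit{Step 2: two upper bounds.}
We keep the notation of Step 1. If $\lambda\in\cD$ and $\dist(\lambda,T^t_D)\ge\eta_t$, then the children of $D$ in $\cA^t$ have total content at most $\eta_t$ at $\lambda$. In particular,
\begin{equation}
\label{eqoff}
\cH^1_\infty(\cA^t_\lambda)\le\beta_t\qquad\text{if }\dist(\lambda,T_t)\ge\beta_t.
\end{equation}
We claim also that for every $\lambda\in\cD$ there is $\mu\in\cD$ with $|\mu-\lambda|\le2^{-n}$ and
\begin{equation}
\label{equpper}
\gamma(\cA^t_\lambda)\le w_t(\mu)+2\epsilon_n+\omega(2^{-n}).
\end{equation}
If $\dist(\lambda,T^t_D)\ge\eta_t$ for all $D\in\cA^s$, then $\cH^1_\infty(\cA^t_\lambda)\le\theta$. The choice of $\theta$, applied to the empty subfamily, gives $\gamma(\cA^t_\lambda)\le\epsilon_n$, and we take $\mu=\lambda$. Otherwise, let $D$ be the last disk with $\dist(\lambda,T^t_D)<\eta_t$, and pick $\mu\in T^t_D$ with $|\mu-\lambda|<\eta_t$. The set $\cA^t_\lambda\setminus(\cJ^D_\lambda\cup D_\lambda)$ has content at most $N\eta_t\le\theta$. Using in turn the choice of $\theta$, Lemma \ref{lemdisk} and the definition of $T^t_D$, we obtain
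\begin{align*}
\gamma(\cA^t_\lambda)&\le\gamma(\cJ^D_\mu\cup D_\mu)+\epsilon_n\\
&\le\gamma(\cJ^D_\mu)+\omega(2^{-n})+\epsilon_n\le w_t(\mu)+2\epsilon_n+\omega(2^{-n}).
\end{align*}
This proves the claim.

\medskip
\noindent\textit{Step 3: the sets and the motion.}
For $\lambda\in\mD$, define
$$E^\sigma_\lambda:=\bigcap_n\cA^{\sigma|n}_\lambda,\qquad\Sigma^s_\lambda:=\bigcup_{D\in\cA^s}\phi_{D,\lambda}(\Sigma^s),\qquad F_\lambda:=\bigcup_s\Sigma^s_\lambda\cup\bigcup_\sigma E^\sigma_\lambda.$$
Each $E^\sigma_\lambda$ is compact and totally disconnected, and $F_\lambda\subset\cA^\emptyset_\lambda$.

To see that $F_\lambda$ is closed, let $F^s_\lambda\subset\cA^s_\lambda$ be the part of the last union indexed by the finite or infinite sequences that begin with $s$. By Lemma \ref{leminterlace}(c), a point of the closure of $F^s_\lambda$ lies either in $\Sigma^s_\lambda$ or in the closure of some $F^{sk}_\lambda$. We apply this repeatedly, starting from $s=\emptyset$. It shows that a point of the closure of $F_\lambda$ either lies in some $\Sigma^s_\lambda$, or lies in $\cA^{\sigma|n}_\lambda$ for some $\sigma$ and all $n$. In both cases it belongs to $F_\lambda$.

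The points of $F_\lambda$ are the values at $\lambda$ of holomorphic functions of two kinds. Those of the first kind are $\lambda\mapsto\phi_{D,\lambda}(\zeta)$, indexed by $s$, $D\in\cA^s$ and $\zeta\in\Sigma^s$. Those of the second kind are indexed by $\sigma$ and a chain of disks $D^n\in\cA^{\sigma|n}$, each a child of the previous one. The function attached to such a chain is the uniform limit of the centers of the $D^n$.

For given $s$ and $\lambda$, the sets $\phi_{D,\lambda}(\Sigma^s)$ and $\phi_{D,\lambda}(U^s_k)$, where $D\in\cA^s$ and $k\in\mN$, are pairwise disjoint. The children of $D$ in $\cA^{sk}$ are disjoint disks inside $\phi_{D,\lambda}(U^s_k)$. It follows that functions with different indices take different values at every $\lambda\in\mD$. So the formula $h(\lambda,z(0)):=z(\lambda)$, where $z(\cdot)$ runs over these functions, defines a holomorphic motion of $F:=F_0$. It carries $F$ to $F_\lambda$ and $E^\sigma:=E^\sigma_0$ to $E^\sigma_\lambda$.

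\medskip
\noindent\textit{Step 4: proof of} (b).
Fix $\lambda\in\mD$. If $\sigma\notin Z(\lambda)$, then $\dist(\lambda,T_{\sigma|n})\ge\beta_{\sigma|n}$ for all large $n$, because the sets $T_{\sigma|n}$ are compact and decreasing. Hence, for each $m$, the set $\bigcup_{\sigma\notin Z(\lambda)}E^\sigma_\lambda$ is covered by the sets $\cA^t_\lambda$ with $|t|\ge m$ and $\dist(\lambda,T_t)\ge\beta_t$. By \eqref{eqoff}, its content is at most $\sum_{|t|\ge m}\beta_t=2^{1-m}$. It therefore has zero length. As $\bigcup_s\Sigma^s_\lambda$ is a countable union of circles, (b) follows.

\medskip
\noindent\textit{Step 5: proof of} (a).
Fix $\lambda\in\mD$ and $\sigma\in Z(\lambda)$. By \eqref{equpper}, there are points $\mu_n\to\lambda$ such that, for every $m$,
$$\gamma(E^\sigma_\lambda)\le\limsup_{n\to\infty}w_{\sigma|(n+1)}(\mu_n)\le\limsup_{n\to\infty}w_{\sigma|m}(\mu_n)\le w_{\sigma|m}(\lambda).$$
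Thus $\gamma(E^\sigma_\lambda)\le w^\sigma(\lambda)$. Since $\alpha\le\gamma$, it remains to prove that $\alpha(E^\sigma_\lambda)\ge w^\sigma(\lambda)$.

Write $\cA^n:=\cA^{\sigma|n}$ and $\cI^n:=\cI^{\sigma|(n+1)}(\lambda)$. Then $\cI^n$ is an initial segment of $\cA^n$, and $\gamma(\cI^n_\lambda)\ge w^\sigma(\lambda)$ by \eqref{eqon}. Fix $m$. Call a disk of $\cA^m$ \textit{safe} if, for all large $n$, all its descendants in $\cA^n$ belong to $\cI^n$.

If every disk of $\cA^m$ is safe, put $\cY^n:=\cA^n$. Then $\cY^n=\cI^n$ for all large $n$. Otherwise, let $D$ be the first disk of $\cA^m$ that is not safe, and let $\cY^n$, for $n>m$, be the family of descendants in $\cA^n$ of the disks that precede $D$. Then $\cY^n\subset\cI^n$ for all large $n$. For infinitely many $n$, some descendant of $D$ is missing from the initial segment $\cI^n$, and this forces $\cI^n_\lambda\subset\cY^n_\lambda\cup D_\lambda$. By Lemma \ref{lemdisk}, in both cases there are arbitrarily large $n$ such that
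$$\gamma(\cY^n_\lambda)\ge w^\sigma(\lambda)-\omega(2^{-m})\qquad\text{and}\qquad\cY^j\subset\cI^j\quad(j\ge n).$$

Take such an $n$, and let $\rho_n$ be the density on $\cY^n_\lambda$ given by (A2). Since $\cY^{j+1}$ consists of the children of the disks in $\cY^j$, repeated use of (A3) produces densities $\rho_j$ on $\cY^j_\lambda$ with
$$\|\rho_j\|\le L_{\sigma|j},\qquad\|\cC\rho_{j+1}-\cC\rho_j\|\le\epsilon_j/8\qquad(j\ge n).$$
The functions $\cC\rho_j$ converge uniformly on $\hC$ to a continuous function $g$ with $\|g-\cC\rho_n\|\le\epsilon_n/4$. This function is analytic off $E^\sigma_\lambda$, because the compact sets $\cA^j_\lambda$ decrease to $E^\sigma_\lambda$. Now \eqref{eqperturb} gives
$$\alpha(E^\sigma_\lambda)\ge\gamma(\cY^n_\lambda)-\epsilon_n\ge w^\sigma(\lambda)-\omega(2^{-m})-\epsilon_n.$$
Letting $n\to\infty$ and then $m\to\infty$ finishes the proof.
\end{proof}

\subsection{Completion of the proof}
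We need one observation about trees. Let $P\subset\mN^\mN$ be closed, and let $p:P\to\mD$ be continuous. Put
\begin{equation}
\label{eqTs}
P_s:=\{\sigma\in P:\sigma\text{ begins with }s\},\qquad T_s:=\overline{p(P_s)}.
\end{equation}
With this choice of the sets $T_s$, we have
\begin{equation}
\label{eqZ}
Z(\lambda)=p^{-1}(\lambda)\qquad(\lambda\in\mD).
\end{equation}
The inclusion $\supset$ is clear. If $\sigma\in Z(\lambda)$, then every $P_{\sigma|n}$ is nonempty, so $\sigma\in P$ because $P$ is closed. By continuity, the sets $T_{\sigma|n}$ shrink to the point $p(\sigma)$, and hence $p(\sigma)=\lambda$.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Conjugating a motion by a dilation multiplies both capacities by a constant, so we may assume that $\sup u<1$ and $\sup v<1$. Let $\cA^\emptyset$ consist of the single disk $(0,1)$, so that $\cA^\emptyset_\lambda=\cD$ for all $\lambda$.

Extend $u$ to $\cD$ by giving it the value $\sup u$ on the unit circle. The extension is upper semicontinuous. Apply Proposition \ref{proptree} with $T_s=\cD$ and $w_s=u$ for all $s$, and let $E$ be any one of the sets $E^\sigma$. Since $Z(\lambda)=\mN^\mN$, we get $\gamma(E_\lambda)=\alpha(E_\lambda)=u(\lambda)$ for all $\lambda\in\mD$.

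The graph of $v$ is a Borel subset of $\mD\times\mathbb R$. By (P5), there are a closed set $P\subset\mN^\mN$ and a continuous bijection $(p,w)$ from $P$ onto this graph. Apply Proposition \ref{proptree} a second time, with $T_s$ given by \eqref{eqTs} and with $w_s$ equal to the constant $\sup_{P_s}w$, or to $0$ if $P_s$ is empty. Let $\lambda\in\mD$. By \eqref{eqZ}, the set $Z(\lambda)$ consists of a single point $\sigma$. As $w$ is continuous, $w^\sigma(\lambda)=w(\sigma)=v(\lambda)$. The set $F_\lambda\setminus E^\sigma_\lambda$ has $\sigma$-finite length, so (P3) yields
$$\alpha(F_\lambda)=\alpha(E^\sigma_\lambda)=v(\lambda).$$

Both $E$ and $F$ move inside $\cD$. After translating $F$ and its motion by $3$, the two motions together form a holomorphic motion of $E\cup F$. It extends to $\hC$ by (P4).
\end{proof}

\section{Proof of Theorem \ref{thmSuslin}}
\label{sec4}

\begin{proof}
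Let a compact set $F$ and a holomorphic motion be given. The closed unit ball $\mathcal B$ of the space of continuous functions on $\hC$ is a Polish space. Let $G$ be the set of pairs $(\lambda,g)\in\mD\times\mathcal B$ such that $g$ is analytic off $F_\lambda$. By joint continuity of the motion, $G$ is closed and $(\lambda,g)\mapsto g'(\infty)$ is continuous on $G$. The set $\{\lambda:\alpha(F_\lambda)>c\}$ is the projection of the Borel set $\{(\lambda,g)\in G:|g'(\infty)|>c\}$, so it is a Suslin set.

For the converse, we may assume that $v\le1$. Put $q:=\sqrt{1-\epsilon}$, and for $j\ge1$ let
$$A_j:=\{\lambda\in\mD:v(\lambda)>q^j\},\qquad R_j:=\{z:q^{j+1}<|z|<q^j\}.$$

Fix $j$, and choose $b,b'$ with $q^{j+1}<b<b'<q^j$. Let $0\le\chi\le1$ be a smooth function which vanishes for $|z|\le b$ and equals $1$ for $|z|\ge b'$. Then $\chi(z)b/z$ is the Cauchy transform of a density $\rho$ on $R_j$, with $\|\cC\rho\|\le1$ and $\int\rho\,dA=b$. Let $\cA^\emptyset$ be an $\eta$-switch for $(R_j,\cD)$. If $\eta$ is small enough, then \eqref{eqperturb} gives
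$$\min_{\lambda\in\cD}\gamma(\cA^\emptyset_\lambda)\ge b-2\eta\|\rho\|>q^{j+1}.$$
By (P5), there are a closed set $P\subset\mN^\mN$ and a continuous surjection $p:P\to A_j$. Apply Proposition \ref{proptree} to this $\cA^\emptyset$, with $T_s$ given by \eqref{eqTs} and $w_s\equiv q^{j+1}$. In view of \eqref{eqZ}, we obtain a compact set $F^j$ moving holomorphically inside $R_j$ such that
\begin{itemize}
\item $\alpha(F^j_\lambda)\ge q^{j+1}$ if $\lambda\in A_j$,
\item $F^j_\lambda$ has $\sigma$-finite length if $\lambda\notin A_j$.
\end{itemize}

The set $F:=\{0\}\cup\bigcup_jF^j$ is compact. Since the annuli $R_j$ are disjoint, the motions of the sets $F^j$ combine into a holomorphic motion of $F$ that fixes $0$. We extend it to $\hC$ by (P4).

If $v(\lambda)=0$, then $F_\lambda$ has $\sigma$-finite length, and $\alpha(F_\lambda)=0$ by (P3). Otherwise, let $j\ge1$ satisfy $q^j<v(\lambda)\le q^{j-1}$. Then $\lambda\in A_j$, and $\lambda\notin A_i$ for $i<j$. So $F_\lambda\setminus\overline B(0,q^j)$ has $\sigma$-finite length, and (P3) gives
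$$(1-\epsilon)v(\lambda)\le q^{j+1}\le\alpha(F_\lambda)\le q^j\le v(\lambda).\qedhere$$
\end{proof}

\section{Proofs of Corollaries \ref{corgamma} and \ref{corsets}}
\label{sec5}

\begin{proof}[Proof of Corollary \ref{corgamma}]
Sufficiency is part of Theorem \ref{mainthm}. Necessity is the usual outer regularity of $\gamma$. Indeed, if $\lambda_n\to\lambda$ in $\mD$, then by (P4) every open neighborhood of $E_\lambda$ contains $E_{\lambda_n}$ for large $n$. Hence $\limsup_n\gamma(E_{\lambda_n})\le\gamma(E_\lambda)$ by Lemma \ref{lemcontent}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corsets}]
We have just seen that $\gamma(E_\lambda)$ is always upper semicontinuous. So it is positive on an $F_\sigma$ set and, by Baire's theorem, its discontinuity set is meager. The discontinuity set of any real function is $F_\sigma$. Together with Theorem \ref{thmSuslin}, this shows that the conditions in (a)--(d) are necessary.

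Now let $S=\bigcup_kS_k$, where $S_1\subset S_2\subset\cdots$ are relatively closed in $\mD$, and put
$$u:=\sup_kk^{-1}\mathbf 1_{S_k}.$$
This function is upper semicontinuous and is positive exactly on $S$. It is continuous at each of its zeros. Theorem \ref{mainthm} applied to $u$ proves (a). If $S$ is meager, then the zeros of $u$ are dense, so $u$ is discontinuous exactly on $S$. This proves (b).

For (c), apply Theorem \ref{thmSuslin} to the indicator function of the given Suslin set.

For (d), let $v:=1+u$ at the points with rational coordinates and $v:=1-u$ elsewhere. Then $v$ is a bounded nonnegative Borel function, and it is continuous at each point outside $S$. At a point of $S$ we have $v\ne1$, while the sets $\{v\ge1\}$ and $\{v\le1\}$ are both dense, so $v$ is discontinuous there. Theorem \ref{mainthm} applied to $v$ proves (d).
\end{proof}

\end{document}
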